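\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\cantor}{\{0,1\}^{\mathbb{N}}}
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
\newcommand{\Halt}{\emptyset'}
\newcommand{\lep}{\le^+}
\newcommand{\eqp}{=^+}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ut}{\mathbf{t}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\n}{\noindent}

\begin{document}
\title[Maximal initial segment complexity for measures]
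{Maximal initial segment complexity and 2-randomness for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nies and Stephan proved that a probability measure $\mu$ on Cantor space
is Martin-L\"of absolutely continuous if its initial segment complexity
is infinitely often maximal. We strengthen this implication to an exact
characterisation. The lower limits of $n-C(\mu\uhr n)$ and of
$n+K(n)-K(\mu\uhr n)$ both equal, up to an absolute constant, the
$\mu$-average of the randomness deficiency relative to the halting
problem. So Kolmogorov randomness and strong Chaitin randomness coincide
for measures, and hold precisely when $\sum_m\mu(G_m)<\infty$ for every
Martin-L\"of test $\seq{G_m}$ relative to $\Halt$. The proof rests on a
maximal inequality. It also shows that any countably many 2-random
sequences have maximal complexity at infinitely many common lengths.

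We then settle the other numbered questions of Nies and Stephan. Strong
Solovay tests do not characterise Martin-L\"of absolute continuity,
every $C$-trivial measure is $K$-trivial, and $K(C(n)\mid n,K(n))$ is
unbounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\n A bit sequence $Z$ is 2-random if it is Martin-L\"of (ML) random
relative to the halting problem $\Halt$. This property can be expressed
without an oracle. It holds iff the plain complexity $C(Z\uhr n)$ is
within a constant of its upper bound $n$ for infinitely many $n$
(Miller~\cite{Miller:04}; Nies, Stephan and Terwijn~\cite{NST}), and
also iff the prefix-free complexity $K(Z\uhr n)$ is infinitely often
within a constant of its upper bound $n+K(n)$ (Miller~\cite{Miller:09}).

Nies and Stephan~\cite{NS} extended these growth conditions to
probability measures $\mu$ on $\cantor$. They put
\[
 C(\mu\uhr n)=\sum_{|x|=n}C(x)\mu[x],\qquad
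 K(\mu\uhr n)=\sum_{|x|=n}K(x)\mu[x].
\]
They call $\mu$ \emph{Kolmogorov random} if
$\liminf_n[n-C(\mu\uhr n)]<\infty$, and \emph{strongly Chaitin random}
if $\liminf_n[n+K(n)-K(\mu\uhr n)]<\infty$. Their main result on fast
growth \cite[Theorem 3.6]{NS} is that a Kolmogorov random measure is
\emph{ML absolutely continuous} (ML a.c.), that is, $\mu(G_m)\to0$ for
each ML-test $\seq{G_m}$. They asked whether the conclusion holds
relative to $\Halt$, whether the two growth conditions agree, and
whether Kolmogorov randomness is preserved by convex combinations.

\smallskip
\n\emph{The main result.} Let $\dd(Z)$ be the randomness deficiency of
$Z$ relative to $\Halt$, which is finite iff $Z$ is 2-random. In
Theorem~\ref{thm:main} we prove that for every measure~$\mu$,
\begin{equation}\label{eq:intro}
 \liminf_n\,[n-C(\mu\uhr n)]\ \eqp\
 \liminf_n\,[n+K(n)-K(\mu\uhr n)]\ \eqp\ \int\dd\,d\mu ,
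\end{equation}
with additive constants that do not depend on $\mu$. All three questions
therefore have affirmative answers. In terms of tests, the conclusion
``$\mu(G_m)\to0$ for each ML-test'' becomes ``$\sum_m\mu(G_m)<\infty$
for each ML-test relative to $\Halt$'', and in this form it is
equivalent to the hypothesis.

For Dirac measures, \eqref{eq:intro} is due to Miller~\cite{Miller:04}
for $C$ and to Bauwens~\cite{Bauwens:15} for $K$. That the two lower
limits are at least the integral follows from their results by Fatou's
lemma. The substance of our theorem is the opposite inequality. The
known results give each 2-random sequence its own infinite set of good
lengths, while a measure needs lengths that are good for many sequences
at once. Even the existence of common good lengths for two 2-random
sequences was left open in \cite[Question 8.5]{NS}.

\smallskip
\n\emph{A maximal inequality.} In Section~\ref{s:max} we fix a
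probability distribution on the lengths that is independent of the
sequence. We show that for every $Z$ and $N$, the expected distance of
the complexity of $Z\uhr n$ from its upper bound, conditioned on
$n\ge N$, is at most $\dd(Z)+O(1)$. This estimate can be integrated
against any measure.

The method has several precursors. Miller~\cite{Miller:09} derived
maximal $K$-complexity from the randomness of Chaitin's $\Omega$
relative to $Z$. Bauwens~\cite{Bauwens:15} used a covering argument to
compare the tails of G\'acs' series $\sum_n2^{n-K(Z\uhr n)}$ with those
of $\sum_n2^{-K(n)}$. His argument is the closest one to ours, and our
inequality may be seen as a strong-type form of it. Our weights come
from a Solovay function in the sense of~\cite{BDMN}. The
Hardy--Littlewood inequality has been used to build randomness tests
before, for instance in~\cite{PRS}. Here we apply it in $L^2$, with $Z$
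as a parameter, and evaluate at the single point~$\Omega$.

\smallskip
\n\emph{Strong Solovay tests.} Nies and Stephan conjectured that Solovay
tests made of explicitly given clopen sets are too weak to capture ML
absolute continuity. We confirm this in Section~\ref{s:solovay}.

\smallskip
\n\emph{Trivial measures.} In Section~\ref{s:triv} we show that each
$C$-trivial measure is $K$-trivial. It was observed in~\cite{NS} that
this would follow from a constant bound on $K(C(n)\mid n,K(n))$. We also
prove that no such bound exists.

\smallskip
\n\emph{ML-random measures.} In Section~\ref{s:full} we use the main
result to compare maximal growth with randomness of $\mu$ as a point in
the space of measures.

\smallskip
Statement numbers for \cite{NS} refer to the expanded arXiv version.
Background can be found in \cite{Nies:book,SUV}.

\section{Measures and randomness deficiency}

\n All measures are probability measures on $\cantor$ unless we say
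otherwise, and $\lambda$ is the uniform one. We write $[x]$ for the set
of sequences extending the string $x$. Logarithms are to base $2$. The
relations $\lep$ and $\eqp$ hold up to an additive constant that is
independent of the strings, sequences, lengths and measures involved.
Infinite values are allowed.

For a string $x$ of length $n$ let
\[
 D_C(x)=n-C(x),\qquad D_K(x)=n+K(n)-K(x).
\]
Both functions are bounded from below. By $D_C(\mu\uhr n)$ and
$D_K(\mu\uhr n)$ we denote their $\mu$-averages over the strings of
length $n$.

A \emph{$\Halt$-integral test} is a function
$t\colon\cantor\to[0,\infty]$ that is lower semicomputable relative to
$\Halt$ and has $\int t\,d\lambda<\infty$. There is a universal such
test $\ut$, meaning that every other one is bounded by a constant
multiple of $\ut$; see \cite{Gacs,SUV}. We may assume $\ut\ge1$.

\begin{definition}
The \emph{deficiency of $Z$ relative to $\Halt$} is $\dd(Z)=\log\ut(Z)$.
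\end{definition}

\n We need the following half of the results of Miller and Bauwens. Both
inequalities are proved in \cite[Sections 1 and 2]{Bauwens:15}.

\begin{fact}\label{fa:lower}
For all $Z$ we have $\dd(Z)\lep\liminf_nD_C(Z\uhr n)$ and
$\dd(Z)\lep\liminf_nD_K(Z\uhr n)$.
\end{fact}

\n We also use the coding theorem: if $a(x\mid y)\ge0$ is lower
semicomputable and $\sum_xa(x\mid y)$ is bounded uniformly in $y$, then
$K(x\mid y)\lep-\log a(x\mid y)$. The only tool from analysis is the
following; see e.g.\ \cite[Chapter I]{Stein}.

\begin{fact}[Hardy--Littlewood]\label{fa:HL}
There is an integer $c_0$ such that for each measurable
$g\colon\RR\to[0,\infty]$, the function
\[
 g^*(u)=\sup\Bigl\{\frac1{q-p}\int_p^qg(v)\,dv\ :\
 p<u<q,\ \ p,q\in\mathbb Q\Bigr\}
\]
satisfies $\int g^*(u)^2\,du\le c_0\int g(u)^2\,du$.
\end{fact}

\section{A maximal inequality for initial segment complexity}
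\label{s:max}

\n Recall that $\Omega\in(0,1)$ is left-c.e.\ and ML-random. Fix a
computable sequence of rationals $0=\Omega_0<\Omega_1<\cdots$ converging
to $\Omega$ such that the increments
\[
 w(n)=\Omega_{n+1}-\Omega_n
\]
are nonincreasing. To obtain one, take any strictly increasing
computable approximation, and cut each step into equal pieces that are
no longer than the pieces used before.

\begin{definition}
For a sequence $\seq{a_n}$ that is bounded from below, its
\emph{$N$-th tail average} is
\[
 \Av_N[a_n]=\frac1{\Omega-\Omega_N}\sum_{n\ge N}w(n)a_n .
\]
For $Z\in\cantor$ let $\Delta_n(Z)=n-\log w(n)-K(Z\uhr n)$.
\end{definition}

\n The coefficients in $\Av_N$ add up to $1$. So $a_n\le\Av_N[a_n]$ for
some $n\ge N$. Our first observation is that $\Delta_n$ controls both
kinds of complexity.

\begin{lemma}\label{lem:both}
$D_K(Z\uhr n)\lep\Delta_n(Z)$ and $D_C(Z\uhr n)\lep\Delta_n(Z)$. In
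particular, $\Delta_n(Z)$ is bounded from below by a constant.
\end{lemma}

\begin{proof}
Since $w$ is computable and summable, $K(n)\lep-\log w(n)$. This gives
the first inequality.

Choose $b$ such that $C(x)\le|x|+b$ for all $x$. At most $2^k$ strings
have plain complexity $k$, and $w$ is nonincreasing. Hence
\[
 \sum_xw(|x|)2^{-C(x)}\le\sum_{k\ge0}w(\max(0,k-b))<\infty .
\]
The terms on the left are lower semicomputable, so
$K(x)\lep C(x)-\log w(|x|)$. This is the second inequality.
\end{proof}

\begin{theorem}\label{thm:max}
There is a constant $c$ such that for all $Z$ and $N$,
\begin{equation}\label{eq:exp}
 \Av_N\bigl[2^{\Delta_n(Z)/2}\bigr]\le c\cdot2^{\dd(Z)/2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:avg}
 \Av_N[\Delta_n(Z)]\lep\dd(Z).
\end{equation}
\end{theorem}

\begin{proof}
Define $g_Z\colon\RR\to[0,\infty)$ by $g_Z(u)=2^{\Delta_n(Z)/2}$ if
$\Omega_n<u<\Omega_{n+1}$, and $g_Z(u)=0$ if $u$ lies in none of these
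intervals. The $n$-th interval has length $w(n)$, so
$\int g_Z(u)^2\,du=\sum_n2^{n-K(Z\uhr n)}$. Therefore
\begin{equation}\label{eq:L2}
 \iint g_Z(u)^2\,du\,d\lambda(Z)=\sum_x2^{-K(x)}\le1 .
\end{equation}

For rationals $p<q$, the integral $\int_p^qg_Z(v)\,dv$ is the sum over
$n$ of $2^{\Delta_n(Z)/2}$ times the length of
$(p,q)\cap(\Omega_n,\Omega_{n+1})$. It is thus a lower semicomputable
function of $Z$, uniformly in $p,q$. It follows that
$(Z,u)\mapsto g_Z^*(u)$ is lower semicomputable on $\cantor\times\RR$,
and hence that
\[
 F(u)=\int g_Z^*(u)^2\,d\lambda(Z)
\]
is lower semicomputable on $\RR$. No oracle has been used so far.

By Tonelli's theorem, Fact~\ref{fa:HL} and \eqref{eq:L2}, we have
$\int F(u)\,du\le c_0$. So the sets $\{u\in(0,1):F(u)>c_02^m\}$ form an
ML-test. As $\Omega$ is ML-random, $F(\Omega)<\infty$.

The oracle $\Halt$ decides for rationals $p,q$ whether $p<\Omega<q$. So
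the function $Z\mapsto g_Z^*(\Omega)^2$ is lower semicomputable relative
to $\Halt$. Its integral is $F(\Omega)$, so it is a $\Halt$-integral
test. By universality there is $c$ such that
$g_Z^*(\Omega)\le c\cdot2^{\dd(Z)/2}$ for all $Z$.

Now let $N$ be given. For each rational $q>\Omega$ the interval
$(\Omega_N,q)$ contains $\Omega$, whence
\[
 \frac1{q-\Omega_N}\sum_{n\ge N}w(n)2^{\Delta_n(Z)/2}
 =\frac1{q-\Omega_N}\int_{\Omega_N}^qg_Z(v)\,dv\le g_Z^*(\Omega).
\]
Letting $q$ decrease to $\Omega$ yields \eqref{eq:exp}. By Jensen's
inequality,
$\Av_N[\Delta_n(Z)]\le2\log\Av_N[2^{\Delta_n(Z)/2}]$, and
\eqref{eq:avg} follows.
\end{proof}

\n The first application answers \cite[Question 8.5]{NS}. No
independence between the sequences is assumed.

\begin{corollary}\label{cor:common}
There is a constant $b$ with the following property. If $X_1,X_2,\ldots$
are 2-random, then there are infinitely many $n$ such that for all $i$,
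\[
 \max\{D_C(X_i\uhr n),\,D_K(X_i\uhr n)\}\le\dd(X_i)+4\log(i+1)+b .
\]
\end{corollary}

\begin{proof}
Let $a_n=\sum_{i\ge1}(i+1)^{-2}\,2^{(\Delta_n(X_i)-\dd(X_i))/2}$. By
\eqref{eq:exp}, $\Av_N[a_n]\le c$ for each $N$. So $a_n\le c$ for
infinitely many $n$. For such an $n$ each summand is at most $c$, which
means that $\Delta_n(X_i)\le\dd(X_i)+4\log(i+1)+2\log c$. Now apply
Lemma~\ref{lem:both}.
\end{proof}

\section{Fast growth is equivalent to integrable deficiency}
\label{s:main}

\n We can now prove the main result.

\begin{theorem}\label{thm:main}
For every measure $\mu$,
\[
 \liminf_nD_C(\mu\uhr n)\ \eqp\ \liminf_nD_K(\mu\uhr n)\ \eqp\
 \int\dd\,d\mu .
\]
Moreover, for infinitely many $n$ both $D_C(\mu\uhr n)$ and
$D_K(\mu\uhr n)$ are at most $\int\dd\,d\mu+O(1)$. The constants do not
depend on $\mu$.
\end{theorem}

\begin{proof}
Since $D_C$ is bounded from below, Fact~\ref{fa:lower} and Fatou's lemma
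give
\[
 \int\dd\,d\mu\lep\int\liminf_nD_C(Z\uhr n)\,d\mu(Z)
 \le\liminf_nD_C(\mu\uhr n).
\]
The same holds for $D_K$.

For the other direction we integrate \eqref{eq:avg} against $\mu$. As
$\Delta_n$ is bounded from below, the sum and the integral can be
interchanged. So for each $N$,
\[
 \Av_N\Bigl[\int\Delta_n\,d\mu\Bigr]\lep\int\dd\,d\mu .
\]
Hence there is $n\ge N$ with $\int\Delta_n\,d\mu\lep\int\dd\,d\mu$. By
Lemma~\ref{lem:both}, the same bound holds for $D_C(\mu\uhr n)$ and
$D_K(\mu\uhr n)$ at this $n$.
\end{proof}

\begin{corollary}\label{cor:equiv}
The following are equivalent for a measure $\mu$.
\begin{enumerate}[\rm(a)]
\item $\mu$ is Kolmogorov random.
\item $\mu$ is strongly Chaitin random.
\item $\int\dd\,d\mu<\infty$.
\item $\sum_m\mu(G_m)<\infty$ for every ML-test $\seq{G_m}$ relative to
$\Halt$.
\end{enumerate}
In particular, each Kolmogorov random measure is ML a.c.\ relative to
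$\Halt$.
\end{corollary}

\begin{proof}
The first three conditions are equivalent by Theorem~\ref{thm:main}.

Assume (c), and let $\seq{G_m}$ be as in (d). Then
$\sum_m2^{m/2}1_{G_m}$ is a $\Halt$-integral test. So there is $k$ such
that $Z\in G_m$ implies $m\le2\dd(Z)+k$. Thus
$\sum_m1_{G_m}\le2\dd+k+1$, and (d) follows by integration.

Assume (d). Choose an integer $k$ with $\int\ut\,d\lambda\le2^k$. By
Markov's inequality the sets $G_m=\{Z:\dd(Z)>m+k\}$ form an ML-test
relative to $\Halt$. Since $\dd\le k+\sum_m1_{G_m}$, we obtain (c).
\end{proof}

\n The last assertion of the corollary cannot be reversed.

\begin{example}
Let $\mu$ distribute the mass $1/(k(k+1))$ uniformly over $[0^k1]$, for
each $k\ge1$. This measure is computable and absolutely continuous, so
it is ML a.c.\ relative to every oracle. Since $\mu[0^m]=1/m$ for
$m\ge1$, it violates~(d).
\end{example}

\n The next corollary answers \cite[Question 8.4]{NS}. It also
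determines which infinite convex combinations are Kolmogorov random.

\begin{corollary}
Let $\mu=\sum_i\alpha_i\mu_i$, where $\alpha_i>0$ and
$\sum_i\alpha_i=1$. Then
\[
 \liminf_nD_C(\mu\uhr n)\eqp\sum_i\alpha_i\liminf_nD_C(\mu_i\uhr n).
\]
In particular, a finite convex combination with positive coefficients is
Kolmogorov random iff each of its components is.
\end{corollary}

\begin{proof}
We have $\int\dd\,d\mu=\sum_i\alpha_i\int\dd\,d\mu_i$, and the constants
in Theorem~\ref{thm:main} are the same for all measures.
\end{proof}

\smallskip
\n\emph{Measures that are ML a.c.\ relative to $\Halt$.} These are the
measures that give mass $1$ to the set $\mathcal R$ of 2-random
sequences. They too can be characterised by initial segment complexity,
if one replaces expectations by probabilities.

\begin{proposition}
For every measure $\mu$,
\[
 \mu(\mathcal R)=\sup_b\,\limsup_n\,\mu\{Z:D_C(Z\uhr n)\le b\}.
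\]
The same holds for $D_K$.
\end{proposition}

\begin{proof}
By Fact~\ref{fa:lower}, a sequence that belongs to infinitely many of
the sets $\{Z:D_C(Z\uhr n)\le b\}$ is 2-random. So the right-hand side
is at most $\mu(\mathcal R)$ by Fatou's lemma.

Conversely, if $\dd(Z)\le k$, then \eqref{eq:exp} and Markov's
inequality give $\Av_N[1_{\{\Delta_n(Z)>b\}}]\le c2^{(k-b)/2}$. Hence,
for each $N$,
\[
 \Av_N\bigl[\mu\{\Delta_n\le b\}\bigr]\ge\mu\{\dd\le k\}-c2^{(k-b)/2}.
\]
So $\limsup_n\mu\{\Delta_n\le b\}$ obeys the same lower bound. Let first
$b$ and then $k$ tend to infinity, and use Lemma~\ref{lem:both}. The
argument for $D_K$ is identical.
\end{proof}

\smallskip
\n\emph{Maximal growth at all lengths.} Nies and Stephan also left open
whether the conditions for $C$ and $K$ agree when they are required at
every length. They do, although a string of maximal plain complexity
need not have maximal prefix-free complexity (Solovay; see \cite{BS}).

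\begin{proposition}\label{pr:always}
$\sup_nD_C(\mu\uhr n)<\infty$ iff $\sup_nD_K(\mu\uhr n)<\infty$.
\end{proposition}

\begin{proof}
One implication is the inequality $D_C(\mu\uhr n)\lep2D_K(\mu\uhr n)$ of
\cite[Fact 3.2]{NS}. For the other it suffices to find, for each $n$, a
length $m$ such that $D_K(Z\uhr n)\lep D_C(Z\uhr m)$ for all $Z$.

Let $U$ be the universal conditional prefix-free machine. Consider the
plain machine that on input $y$ finds the $j$ with $2^j\le|y|<2^{j+1}$,
decodes $j$ as a triple $\seq{n,k,i}$, searches for a splitting $y=pz$
such that $U(p\mid n,k)$ halts with some output $x$, and prints $xz$.

Given $n$, let $j=\seq{n,K(n),i}$ with $i$ so large that $2^{j-1}$
exceeds $n$ as well as $K(x\mid n,K(n))$ for all $x$ of length $n$. Put
$m=3\cdot2^{j-1}$. Write $Z\uhr m=xz$ with $|x|=n$, and let $p$ be a
shortest description of $x$ given $n,K(n)$. Then $2^j\le|pz|<2^{j+1}$,
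so the machine prints $Z\uhr m$ on input $pz$. Symmetry of information
gives $|p|\eqp K(x)-K(n)$. Thus $C(Z\uhr m)\lep K(x)-K(n)+m-n$, as
required.
\end{proof}

\section{Strong Solovay tests do not suffice}\label{s:solovay}

\n A \emph{strong Solovay test} is a sequence $\seq{S_r}$ of clopen
sets, given by a computable sequence of strong indices, such that
$\sum_r\lambda(S_r)<\infty$. A measure $\mu$ passes it if
$\mu(S_r)\to0$. It is known that a non-high measure passing all such
tests is ML a.c.; see \cite[Proposition 2.2]{Blog}, which is stated for
quantum states. In general this fails, so the answer to
\cite[Question 8.1]{NS} is negative.

\begin{theorem}
There is a measure $\mu$ that passes every strong Solovay test, while
$\mu$-almost no sequence is ML-random.
\end{theorem}

\begin{proof}
List the strong Solovay tests, noneffectively, as $\seq{S^e_r}_r$ for
$e\ge1$. Let $n_1=1$ and $r_0=0$. Given $n_j$, put $\ell_j=(j+1)n_j$.
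Choose $r_j>r_{j-1}$ such that
\[
 \lambda(S^e_r)\le2^{-\ell_j-j}\qquad\text{for all $e\le j$ and $r\ge r_j$.}
\]
Then choose $n_{j+1}>\ell_j$ such that membership in each $S^e_r$ with
$e\le j$ and $r<r_j$ depends only on the first $n_{j+1}$ bits.

Let $\mu$ be the distribution of the following sequence. Start with fair
coin tosses. Take events $E_j$ of probability $1/j$, independent of each
other and of the tosses. If $E_j$ occurs, replace the bits at the
positions in $[n_j,\ell_j)$ by zeros.

By the second Borel--Cantelli lemma, almost surely infinitely many $E_j$
occur. When $E_j$ occurs, the frequency of ones among the first $\ell_j$
bits is at most $1/(j+1)$. So $\mu$-almost every sequence violates the
law of large numbers, and is not ML-random.

Now suppose that $j\ge e$ and $r_j\le r<r_{j+1}$. Then $S^e_r$ depends
only on the first $n_{j+2}$ bits. Conditioned on the failure of
$E_{j+1}$, the bits in $[\ell_j,n_{j+2})$ are independent and fair. So
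each string of length $n_{j+2}$ has conditional probability at most
$2^{\ell_j-n_{j+2}}$. Therefore
\[
 \mu(S^e_r)\le\frac1{j+1}+2^{\ell_j}\lambda(S^e_r)\le\frac1{j+1}+2^{-j},
\]
and $\mu$ passes the $e$-th test.
\end{proof}

\section{$C$-triviality implies $K$-triviality}\label{s:triv}

\n A measure $\mu$ is \emph{$C$-trivial} if $C(\mu\uhr n)-C(n)$ is
bounded from above, and \emph{$K$-trivial} if $K(\mu\uhr n)-K(n)$ is. We
write $K(\mu\uhr n\mid n)$ for the $\mu$-average of $K(x\mid n)$ over
the strings of length $n$.

The following theorem answers \cite[Question 8.2]{NS}. It extends to
measures the agreement between the criteria for computability of
Loveland~\cite{Loveland} and Chaitin~\cite{Chaitin}. The use of the
lengths between $2^n$ and $2^{n+1}$ goes back to Chaitin's argument, and
occurs in \cite{NS} in the treatment of strongly $C$-trivial measures.
We average over these lengths instead of selecting one.

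\begin{theorem}\label{thm:triv}
A measure $\mu$ is $C$-trivial iff $\sup_nK(\mu\uhr n\mid n)<\infty$. If
$C(\mu\uhr n)\le C(n)+b$ for all $n$, then $K(\mu\uhr n)\lep K(n)+2b$
for all $n$.
\end{theorem}

\begin{proof}
Let $B_n=[2^n,2^{n+1})$. For a string $y$ with $|y|\in B_n$ put
$s(y)=\max(0,C(y)-n)$. For $x$ of length $n$ let
\[
 a(x\mid n)=2^{-n}\sum_{y\succeq x,\ |y|\in B_n}2^{-2s(y)} .
\]
This function is lower semicomputable. Counting the strings $y$ by their
complexity, we get
\[
 \sum_{|x|=n}a(x\mid n)\le
 2^{-n}\Bigl(2^{n+1}+\sum_{k\ge1}2^{n+k}2^{-2k}\Bigr)=3 .
\]
By the coding theorem and Jensen's inequality, for every $Z$,
\[
 K(Z\uhr n\mid n)\lep-\log\Bigl(2^{-n}\sum_{m\in B_n}2^{-2s(Z\uhr m)}\Bigr)
 \le2^{-n}\sum_{m\in B_n}2s(Z\uhr m).
\]
For $m\in B_n$ we have $C(m)\lep n$ and $C(m)\lep C(Z\uhr m)$, so
$s(Z\uhr m)\lep C(Z\uhr m)-C(m)$. If $\mu$ is $C$-trivial via $b$,
integration now gives $K(\mu\uhr n\mid n)\lep2b$. Since
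$K(x)\lep K(n)+K(x\mid n)$, we obtain $K(\mu\uhr n)\lep K(n)+2b$.

For the remaining implication, note that $C(x)\lep C(n)+2K(x\mid n)$
whenever $|x|=n$. Indeed, $x$ is determined by a conditional description
with each bit doubled, followed by $01$ and a plain description of $n$.
Now take the $\mu$-average.
\end{proof}

\smallskip
\n\emph{The corresponding statement for strings fails.} The next result
answers \cite[Question 8.3]{NS} in the negative. Its proof is a game
argument in the style of the proof by Bauwens and Shen~\cite{BS} that
$C(C(x)\mid x)$ can be large. As there, we lower $C(n)$ each time its
current value has been predicted. The additional difficulty is that a
drop of $K(n)$ allows new predictions. We let the weights of our
requests grow geometrically, so that such drops cost the universal
machine more than all our earlier attempts have cost us.

\begin{theorem}\label{thm:CK}
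The function $n\mapsto K(C(n)\mid n,K(n))$ is unbounded.
\end{theorem}

\begin{proof}
Suppose that the integer $c$ is a bound. The sets
$L(n,k)=\{\ell:K(\ell\mid n,k)\le c\}$ are uniformly c.e., have at most
$q=2^c$ elements, and satisfy $C(n)\in L(n,K(n))$. We write
$C_s,K_s,L_s$ for the approximations at stage $s$.

Uniformly in a parameter $e$, we describe a procedure that issues
\emph{plain requests} $(\ell,n)$ and \emph{prefix-free requests}
$(m,n)$. We will verify the following for every $e$.
\begin{enumerate}[(i)]
\item For each $\ell$ there are at most $2^\ell$ plain requests of
length $\ell$.
\item The weights $2^{-m}$ of the prefix-free requests add up to at
most~$1$.
\end{enumerate}
Given this, a plain request ensures $C(n)\le\ell+2\log e+O(1)$. By the
Kraft--Chaitin theorem, a prefix-free request ensures
$K(n)\le m+2\log e+O(1)$. So for large $e$,
\begin{equation}\label{eq:honour}
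 C(n)\le\ell+e\quad\text{and}\quad K(n)\le m+e
 \quad\text{for all the respective requests.}
\end{equation}

\smallskip
\n\emph{The procedure.} Let $T=q(e+5)$, let $J$ be least with
$2^J\ge2^{e+2}T+1$, and let $R=2^{TJ}$. We run phases $p=0,1,\ldots$ one
after the other. In phase $p$ put
\[
 a=pTJ,\qquad\ell_i=a+(T+1-i)J\quad(1\le i\le T+1).
\]
The phase consists of rounds $r=1,2,\ldots$ In round $r$ we take a
\emph{batch} of $2^a$ numbers never used before, put $m_r=a+R+2-r$, and
issue the prefix-free request $(m_r,n)$ for each $n$ in the batch. Then
we carry out the following steps for $i=1,\ldots,T$.

\emph{Step $i$.} Issue the plain request $(\ell_i,n)$ for each $n$ in
the batch. Wait for a new stage $s$ at which every $n$ in the batch
satisfies
\[
 K_s(n)\le m_r+e,\qquad C_s(n)\le\ell_i+e,\qquad C_s(n)\in L_s(n,K_s(n)).
\]
Call $n$ \emph{low at step $i$} if $C_s(n)\le\ell_{i+1}+e$. If at least
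$2^a/(2T)$ members of the batch are low at step $i$, \emph{abort} the
round and start the next one. Otherwise go on to step $i+1$, or, if
$i=T$, declare the phase \emph{completed}.

\smallskip
\n\emph{Verification of {\rm(i)}.} Fix a phase and $i\le T$. The batch
of a round that is aborted at step $i$ or later contains at least
$2^a/(2T)$ numbers with $C(n)\le\ell_{i+1}+e$. There are fewer than
$2^{\ell_{i+1}+e+1}$ such numbers, and the batches are disjoint. So
there are at most $2^{e+2}T\,2^{\ell_{i+1}-a}$ such rounds. Any other
round that reaches step $i$ is the last one of the phase. Thus the
number of rounds reaching step $i$ is at most
\[
 (2^{e+2}T+1)\,2^{\ell_{i+1}-a}\le2^{\ell_i-a}.
\]
Each of them issues $2^a$ plain requests of length $\ell_i$. Different
phases use different lengths, so (i) holds. The case $i=1$ shows that a
phase has at most $R$ rounds; in particular, each $m_r$ is positive.

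\smallskip
\n\emph{Verification of {\rm(ii)}.} The prefix-free requests of round
$r$ have total weight $v_r=2^{a-m_r}=2^{r-R-2}$. So the weight of a
phase whose last round is $r$ lies between $2^{-R-1}$ and $2v_r\le1/2$.

Suppose that the phase is completed in round $r$. Then at least half of
the members $n$ of the last batch are low at none of the $T$ steps. For
such an $n$, the value $C_s(n)$ seen at step $i$ lies in
$(\ell_{i+1}+e,\ell_i+e]$. So these $T$ values are distinct. Each of
them belongs to $L(n,K_s(n))$ for the corresponding stage $s$. Hence
$K_s(n)$ takes at least $T/q=e+5$ distinct values, all at most $m_r+e$.
It follows that $K(n)\le m_r-4$. Thus the last batch contributes at
least $2^{a-1}2^{-m_r+4}=8v_r$ to $\sum_n2^{-K(n)}$, which is at least
four times the weight of the phase.

Since the batches are disjoint and $\sum_n2^{-K(n)}\le1$, the completed
phases have total weight at most $1/4$. At most one further phase is
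started, and it has weight at most $1/2$. This proves (ii). As each
phase has weight at least $2^{-R-1}$, it also shows that only finitely
many phases are completed.

\smallskip
Now choose $e$ satisfying \eqref{eq:honour}. Then each wait ends,
because its conditions hold for the limit values. Since a phase has at
most $R$ rounds, every phase is completed. This is a contradiction.
\end{proof}

\n Consequently all three equivalent conditions of
\cite[Proposition 5.8]{NS} are false. In particular, there is $b$ such
that $K(x)-K(|x|)$ is unbounded on the strings with $C(x)\le C(|x|)+b$.
So the implication in Theorem~\ref{thm:triv} cannot be proved one length
at a time.

\section{Full Martin-L\"of randomness and maximal growth}\label{s:full}

\n Let $\PP$ be the computable probability measure on the space of
measures under which the ratios $\mu[x0]/\mu[x]$ are independent and
uniformly distributed in $[0,1]$. Every measure that is ML-random for
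$\PP$ is ML a.c.\ \cite[Proposition 6.1]{NS}, and is orthogonal to
$\lambda$ by a theorem of Bienvenu and Culver
\cite[Theorem 2.7.1]{Culver}. Nies and Stephan asked whether such a
measure has maximal complexity infinitely often. The answer depends on
the level of randomness.

\begin{proposition}\label{pr:full}
{\rm(a)} Every measure that is ML-random for $\PP$ relative to $\Halt$
is Kolmogorov random.

\n{\rm(b)} Some measure is ML-random for $\PP$ but not Kolmogorov
random.
\end{proposition}

\begin{proof}
(a) We have $\int\mu[x]\,d\PP(\mu)=2^{-|x|}$ for each $x$. So the map
$\mu\mapsto\int\ut\,d\mu$ has the finite $\PP$-integral
$\int\ut\,d\lambda$. It is lower semicomputable relative to $\Halt$, and
hence finite at each $\mu$ as in the hypothesis. Since $\dd\le\ut$,
Corollary~\ref{cor:equiv} applies.

(b) Split a bit sequence effectively into binary expansions of reals
$u_x\in[0,1]$, one for each string $x$, and define a measure by
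$\mu[x0]=u_x\mu[x]$. This is a total computable map that sends $\lambda$
to $\PP$. The preimage of an ML-test for $\PP$ is an ML-test, so the
image $\mu$ of $\Omega$ is ML-random for $\PP$. It is also computable in
$\Halt$. As $\mu$ is orthogonal to $\lambda$, for each $m$ there is a
clopen set $G_m$ with $\lambda(G_m)\le2^{-m}$ and $\mu(G_m)>1/2$, and
$\Halt$ can find one by searching. So $\mu$ violates condition (d) of
Corollary~\ref{cor:equiv}.
\end{proof}

\section{Conclusions and open questions}

\n The growth conditions for measures are now ordered as follows.
\[
\begin{array}{ccccc}
 \sup_nD_K(\mu\uhr n)<\infty&\Leftrightarrow&\sup_nD_C(\mu\uhr n)<\infty&&\\[2pt]
 &&\Downarrow&&\\[2pt]
 \text{strongly Chaitin random}&\Leftrightarrow&\text{Kolmogorov random}
 &\Leftrightarrow&\int\dd\,d\mu<\infty\\[2pt]
 &&\Downarrow&&\\[2pt]
 &&\text{ML a.c.\ relative to }\Halt&&
\end{array}
\]
The Dirac measure of a 2-random sequence shows that the upper
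implication is proper, and the example in Section~\ref{s:main} does so
for the lower one. For the top row we have no description by tests.

\begin{question}
Is there a test notion that characterises the measures with
$\sup_nD_C(\mu\uhr n)<\infty$?
\end{question}

\n Our proof of Theorem~\ref{thm:CK} makes no attempt to obtain a good
rate of growth.

\begin{question}
How fast does $\max_{n\le N}K(C(n)\mid n,K(n))$ grow?
\end{question}

\end{document}
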